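# Lowest excess noise of a linear-mode avalanche photodiode with an arbitrary multiplication structure

Claude

*Autonomous unpublished manuscript*

**Abstract**

A lower limit on the excess noise factor $F$ of an avalanche photodiode (APD) is derived for arbitrary field profiles in the history-dependent ionization model. When holes ionize only weakly, the limit is $F\ge 1+f_0(1-1/M)$ at every mean gain $M$. The coefficient $f_0$ depends on one number, $\delta$, which measures the ionization lost in a dead space. For $\delta\le 2\ln(4/3)$ the best coefficient is found exactly, and a uniform junction attains it at high gain. For every larger $\delta$, a structured junction is quieter than the uniform one. The staircase APD is shown to be optimal to within a factor of 3/2, and asymptotically optimal for large $\delta$. The limit allows the low noise of cooled APDs to be analyzed without knowledge of their structure.

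OCIS codes: 040.1345, 040.3780, 040.5160

Measurements at low temperatures have shown that linear-mode APDs can work at the single-photon level. Akiba, Fujiwara, and Sasaki combined a silicon APD at 77 K with a readout noise of seven electrons and obtained a detection limit of about one photon at a gain of 10.8.[1] With so little readout noise, the precision of an intensity measurement depends on the excess noise factor $F=\langle G^2\rangle/M^2$, where $G$ is the gain and $M=\langle G\rangle$. McIntyre's local theory requires $F\ge 2-1/M$, or 1.91 at that gain.[2] The values in Ref. 1 were far lower, and their analysis was left open because the structure of the APD was unknown. HgCdTe arrays now show $F$ of about 1.15–1.2 at a similar gain.[3]

Such values are usually attributed to the dead space that a carrier must cross before it can ionize. Recurrence theories give $F$ for a specified structure,[4–6] and they have been used to optimize particular heterojunctions.[7] Closed forms are known for a uniform field at high gain[4,8,9] and for the staircase APD.[10] Marsland calculated nearly noiseless multiplication at very high fields.[11] Shahnewaz et al. recently proposed that an avalanche becomes staircase-like when the dead space exceeds the random part of the ionization path.[12] These works, however, treat particular structures or mechanisms. To our knowledge, none gives a replacement for the limit $2-1/M$ that holds over all structures, or shows which structure is best.

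We derive such a replacement here and determine when it is attained. The work is theoretical, and no new device or measurement is reported.

The model is the history-dependent one of Refs. 5 and 6. An electron is injected at $x=0$ into the region $0\le x\le w$. Electrons move to the right and holes to the left. An ionization by an electron leaves two fresh electrons and one fresh hole at that point. An ionization by a hole leaves one fresh electron and two fresh holes. Carriers act independently, and the ionization coefficient of each is an arbitrary integrable function of position that depends on its type and birthplace. The injected electron may have its own coefficient, which allows for an initial energy. The APD is below breakdown, meaning that the mean yields of all carriers are bounded.

Only two properties of the structure are used. The first is an upper bound $p$ on the probability that a fresh hole ionizes before leaving. The second is the *memory depth* $\delta$ of the electrons. Let $P_y$ be the distribution of the first ionization point $X$ of an electron born at $y$, with $X=\infty$ if it leaves. We say that the depth is at most $\delta$ if

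$$\theta\,P_{y'}(X>y)\,P_y(A)\le P_{y'}(A),\qquad \theta=e^{-\delta}, \tag{1}$$

for all $y'<y$ and all sets $A\subset(y,\infty]$. The label $y'$ may also denote the injected electron. In words, no outcome is more than $e^\delta$ times as likely for a fresh electron as for an older one at the same point.

If older electrons ionize at least as readily as younger ones, the coefficients satisfy $\alpha(x|y')\ge\alpha(x|y)$. Taking the ratio of the two path-length densities then shows that Eq. (1) holds with

$$\delta=\sup_{y'<y}\int_y^w[\alpha(x|y')-\alpha(x|y)]\,dx. \tag{2}$$

Thus $\delta=0$ in the local theory, and $\delta=\alpha^*d$ for a uniform junction with a hard dead space $d$ and an enabled coefficient $\alpha^*$. Soft thresholds and nonuniform fields are also covered.

To state the results, let $\lambda\in(0,1]$ be the root of $2\theta^\lambda=1+\lambda$. The root satisfies $\lambda\ge1/2$ exactly when $\delta\le\delta_0=2\ln(4/3)\approx0.575$. The known values of $F-1$ at high gain for the uniform junction and the staircase are

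$$f_u=\frac{2\lambda^2}{1+2\lambda-\lambda^2},\qquad f_s=\frac{\theta}{2-\theta}. \tag{3}$$

For $\gamma>0$, we define

$$f_\gamma=\frac{2}{R_\gamma-2},\qquad R_\gamma=\frac{(1+\gamma)(1+\gamma+8/\theta-4\theta^\gamma)}{1+2\gamma}. \tag{4}$$

We put $f_0=f_u$ for $\delta\le\delta_0$ and $f_0=\sup_{\gamma>0} f_\gamma$ for $\delta>\delta_0$. Structures are compared by the ratio $(F-1)/(1-1/M)$, the analog of the noise measure of an amplifier.[13] Let $f_*$ be the infimum of this ratio over all structures with $M>1$, depth at most $\delta$, and no hole ionization. We prove three results.

(i) Every APD in the model satisfies

$$F\ge1+\min(f_0,f_h)\left(1-\frac1M\right),\qquad f_h=\frac{1-p}{2e^\delta-1+p/2}. \tag{5}$$

Without hole ionization, the minimum can be replaced by $f_0$.

(ii) The optimum is $f_*=f_u$ if $\delta\le\delta_0$, whereas $f_*<f_u$ if $\delta>\delta_0$.

(iii) For every $\delta>0$, we have $\tfrac23f_s\le f_*<f_s$, and $f_*/f_s\to1$ as $\delta\to\infty$.

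The derivation starts from the first ionization of one electron. Let $z(x)$ and $h(x)$ be the mean numbers of collected electrons due to a fresh electron and a fresh hole at $x$. An ionization by an electron at $x$ has the mean yield $u(x)=2z(x)+h(x)\ge2$. Fix a fresh or injected electron, with distribution $P$. Set $Y=u(X)$ if it ionizes and $Y=1$ if it leaves. Its mean yield is $m=\langle Y\rangle$, and its probability of leaving is $q_0$.

Let $U(q)$, $0<q<1$, be the quantile function of $Y$, so that $U=1$ for $q\le q_0$. We claim that

$$U(q)\ge KU(q)\equiv\frac{2}{\theta q}\int_0^{\theta q}U(s)\,ds\qquad(q>q_0). \tag{6}$$

To see this, put $\ell=U(q)$, and consider the points $x$ ahead of the electron at which $u(x)\le\ell$. This set is nonempty because $P(Y\le\ell)\ge q>q_0$. Choose points $x_n$ in it that tend to its infimum. Since $X$ has no atoms in $[0,w]$,

$$\lim P(X>x_n)\ge P(Y\le\ell)\ge q .$$

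By Eq. (1), $P$ dominates the measure $s_nP_{x_n}$, whose mass is $s_n=\theta P(X>x_n)$. The average of $Y$ over this measure is $z(x_n)\le\ell/2$. Among all parts of $P$ with mass $s$, the smallest average of $Y$ is $s^{-1}\int_0^sU$. This quantity is continuous and nondecreasing in $s$, and $\lim s_n\ge\theta q$. Equation (6) follows.

Equation (6) forces $Y$ to fluctuate. Let $\mathcal C$ be the set of nonnegative square-integrable functions $V$ on $(0,1)$ such that

$$\int_0^1V=1,\qquad V\ge KV,\qquad \int_0^sV\le s\quad(0<s<1).$$

Let $c_*$ be the infimum of $\operatorname{Var}V=\int V^2-1$ over $\mathcal C$. The function $V_u=(1+\lambda)q^\lambda$ satisfies $KV_u=V_u$ and belongs to $\mathcal C$. Hence $c_*\le c_u=\lambda^2/(1+2\lambda)\le1/3$.

For any $V\in\mathcal C$, form $\hat U$ from $U$ by replacing the constant part on $(0,q_0)$ with $V(q/q_0)$. Then $\int_0^s\hat U\le\int_0^sU\le ms$ for all $s$, and the mean is still $m$. We have $\hat U\ge K\hat U$ below $q_0$ by scaling, and above $q_0$ by Eq. (6). Therefore $\hat U/m\in\mathcal C$, and

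$$\operatorname{Var}Y+q_0\operatorname{Var}V=\operatorname{Var}\hat U\ge c_*m^2 .$$

Taking the infimum over $V$ gives

$$\operatorname{Var}Y\ge c_*(m^2-q_0). \tag{7}$$

The constant $c_*$ can be bounded by the standard method of nonnegative multipliers. For a bounded function $\mu\ge0$, multiplying $V\ge KV$ by $\mu$ and exchanging the integrals gives

$$\int_0^1 gV\ge0,\qquad g(q)=\mu(q)-\frac2\theta\int_{\min(q/\theta,1)}^1\frac{\mu(s)}{s}\,ds. \tag{8}$$

Since $K1=2$, we have $\int g=-\int\mu$. The covariance of $g$ and $V$ is therefore at least $\int\mu$. The Cauchy–Schwarz inequality yields $c_*\ge1/(R-1)$, where $R=\int g^2/(\int\mu)^2$.

For $\mu=q^\gamma$, the subtracted term in $g$ is $2[1-(q/\theta)^\gamma]/(\theta\gamma)$ for $q<\theta$ and zero otherwise. Then

$$\int\mu=\frac1{1+\gamma},\qquad \int g^2=\frac{1+\gamma-4\theta^\gamma+8/\theta}{(1+\gamma)(1+2\gamma)},$$

so that $R=R_\gamma$. Consequently $R_\gamma\ge4$, and $2c_*/(1-c_*)\ge f_\gamma$ for every $\delta$ and $\gamma$.

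For $\delta\le\delta_0$, there is a multiplier that gives $c_*$ exactly. Put $t=-\ln q$, and define

$$\kappa(t)=(1+\lambda)e^{(1+2\lambda)t},\qquad \nu(t)=(1+\lambda)e^{\lambda t}$$

on $[0,\delta]$, with both functions zero elsewhere. Let $\varphi$ solve the Volterra equation $\varphi+\kappa*\varphi=1$ on $t\ge0$, where $*$ denotes convolution over $[0,t]$. Direct integration gives $\nu*\kappa=\kappa-\nu$ on $[0,\delta]$. Convolving the equation with $\nu$ and subtracting, we obtain

$$\varphi=1-\nu*1+\rho*\varphi, \tag{9}$$

where $\rho\ge0$ is the restriction of $\nu*\kappa$ to $t>\delta$. Because $(1+\lambda)e^{\lambda\delta}=2$,

$$\nu*1\le\int_0^\delta\nu=\frac{1-\lambda}{\lambda}\le1\qquad\text{for }\lambda\ge\tfrac12 .$$

Induction over intervals of length $\delta$ in Eq. (9) gives $\varphi\ge0$. The original equation then gives $\varphi\le1$. For $\delta=0$, we simply have $\varphi=1$.

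Now take $\mu(t)=\mu_0e^{-\lambda t}\varphi(t)$, with $\mu_0=\lambda(1+\lambda)/(1+2\lambda)$ and $\mu=0$ for $t<0$. It is bounded and nonnegative, and it satisfies

$$\mu(t)=\mu_0e^{-\lambda t}-(1+\lambda)\int_{t-\delta}^te^{(1+\lambda)(t-s)}\mu(s)\,ds .$$

Differentiation gives $\mu'(t)=-\lambda(1+\lambda)e^{-\lambda t}+(2/\theta)\mu(t-\delta)$. Integrating from $\mu(0)=\mu_0$, we find

$$\mu(t)-\frac2\theta\int_{-\infty}^{t-\delta}\mu(s)\,ds=(1+\lambda)e^{-\lambda t}-(1+c_u). \tag{10}$$

The left side is $g$, so Eq. (8) becomes $\int VV_u\ge1+c_u$. Since $\int V_u^2=1+c_u$, the Cauchy–Schwarz inequality gives $\operatorname{Var}V\ge c_u$. Thus $c_*=c_u$ and $2c_*/(1-c_*)=f_u$ for $\delta\le\delta_0$. For all $\delta$, we have now shown that

$$f_\gamma\le f_0\le\frac{2c_*}{1-c_*}. \tag{11}$$

The later generations of the avalanche can now be included. Let $v(x)$ and $v_h(x)$ be the variances of the yields of a fresh electron and a fresh hole. With $f=\min(f_0,f_h)$, define

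$$D_e=v-fz(z-1),\qquad D_h=v_h-fh\,(2z-1+h/2).$$

For the injected electron, put $D_e=\operatorname{Var}G-fM(M-1)$. We show that the $D$ of each carrier is at least the expected sum of the $D$'s of its immediate products. Below, $\langle\cdot\rangle_i$ is an average over the first ionization point, counted as zero if the carrier leaves.

The variance of the yield of an electron is $\operatorname{Var}Y+\langle2v+v_h\rangle_i$. The definitions give

$$2v+v_h=2D_e+D_h+f(u^2/2-u),$$

$$\langle u^2/2-u\rangle_i=\tfrac12(\operatorname{Var}Y+m^2+q_0)-m .$$

It follows that

$$D_e-\langle2D_e+D_h\rangle_i=\left(1+\frac f2\right)\operatorname{Var}Y-\frac f2(m^2-q_0)\ge0. \tag{12}$$

The inequality comes from Eq. (7), because Eq. (11) implies $f/(2+f)\le c_*$.

For a hole, we need the inequality $z(y)\ge\theta z(x)$ for $y<x$. Start with an electron born at $y$, and follow one of the two electrons at each ionization until one crosses $x$. By Eq. (1), the conditional mean yield of that electron is at least $\theta z(x)$, which proves the inequality.

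An ionization by a hole at $y<x$ has the mean yield $a=z(y)+2h(y)$. Its variance is

$$v+2v_h=D_e+2D_h+f\,[a^2-a-3h(y)^2].$$

Since $h(x)=\langle a\rangle_i$, we have

$$v_h(x)-\langle D_e+2D_h\rangle_i=\langle(1+f)a^2-3fh(y)^2\rangle_i-fh(x)-h(x)^2. \tag{13}$$

Put $B=1+f-2f/\theta$. The condition $f\le f_h$ is equivalent to $B\ge p(1+f/2)$. Using $z(y)\ge\theta z(x)$ and $a\ge2h(y)$, we get

$$(1+f)a^2=Ba^2+\frac{2f}{\theta}\,a\,[z(y)+2h(y)]\ge Ba^2+2fa\,z(x)+8fh(y)^2 .$$

The Cauchy–Schwarz inequality gives $h(x)^2\le p\langle a^2\rangle_i$. The right side of Eq. (13) is therefore at least $fh(2z-1+h/2)$, evaluated at $x$. Hence

$$D_h\ge\langle D_e+2D_h\rangle_i. \tag{14}$$

If holes never ionize, Eq. (14) is trivial and we may take $f=f_0$.

Because the mean yields are bounded, all the $D$'s are at least $-C$ for some constant $C$. Iterating Eqs. (12) and (14) gives $D_e\ge-CN_n$ for the injected electron, where $N_n$ is the mean number of carriers in generation $n$. The sum of the $N_n$ is finite below breakdown, so $N_n\to0$. Thus $\operatorname{Var}G\ge fM(M-1)$, which is result (i).

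To see when the limit is attained, consider junctions without hole ionization. The injected electron is enabled at once. An electron born at $y$ is enabled at $r(y)$, and enabled electrons have unit ionization coefficient. If $r$ is nondecreasing and $y\le r(y)\le y+\delta$, Eq. (2) shows that the depth is at most $\delta$.

The uniform junction, $r(y)=y+\delta$, is a binary Bellman–Harris process, apart from a shift of $w$. For such a process with a nonlattice lifetime whose Laplace transform is $L$, the following classical result holds.[14] If $2L(\lambda)=1$, then $Me^{-\lambda w}$ tends to a positive constant as $w\to\infty$, and

$$F\to\frac{2L(2\lambda)}{1-2L(2\lambda)} .$$

Here $L(s)=e^{-s\delta}/(1+s)$, so $F\to(1+c_u)/(1-c_u)=1+f_u$. Together with (i), this proves $f_*=f_u$ for $\delta\le\delta_0$.

For $\delta>\delta_0$, put $b=(1+\lambda)/(1+2\lambda)$ and $y_1=-\lambda^{-1}\ln b$. Since $\lambda<1/2$, we have $b>(1+\lambda)/2=e^{-\lambda\delta}$, so $0<y_1<\delta$. Modify the uniform junction by setting

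$$r(y)=y_1+\delta\qquad(y_1\le y\le\delta). \tag{15}$$

The electrons born in this interval are then enabled together. All ionizations after the first occur beyond $\delta$, where the junction is unchanged.

As $w\to\infty$, each of the first two fresh electrons has an excess noise factor $1+f_u$ and a mean yield proportional to $\Xi=e^{-\lambda[r(X)-\delta]}$. Here $X$ is exponential with unit mean. Dominated convergence gives

$$F\to\frac{2+f_u}{2}\,\frac{\langle\Xi^2\rangle}{\langle\Xi\rangle^2}. \tag{16}$$

In the uniform junction, $\Xi$ is $\Xi_0=e^{-\lambda X}$, and $b=\langle\Xi_0^2\rangle/\langle\Xi_0\rangle$. The modification replaces $\Xi_0$ by $b$ on $[y_1,\delta]$ and changes nothing else. Therefore

$$1-\frac{\langle\Xi\rangle^2}{\langle\Xi^2\rangle}=\min_s\langle(1-s\Xi)^2\rangle\le\langle(1-\Xi/b)^2\rangle<\langle(1-\Xi_0/b)^2\rangle=1-\frac{\langle\Xi_0\rangle^2}{\langle\Xi_0^2\rangle}.$$

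The modified junction is strictly quieter, which completes (ii).

The staircase consists of stages of width $\delta$, with all electrons enabled at each stage boundary. One stage has $G=1$ with probability $\theta$ and $G=2$ otherwise, so its noise measure is $f_s$. A cascade of $n$ identical stages of gain $M_1$ has a variance $M_1^{n-1}(M_1^n-1)/(M_1-1)$ times that of one stage. It therefore has the same noise measure.

Now widen each stage to $\delta+\varepsilon$, with $0<\varepsilon<\delta$, keeping the dead space $\delta$ inside it. The probability of $G=1$ in a stage falls to $\theta e^{-\varepsilon}$, while $G=3$ or 4 has probability $O(\varepsilon^2)$. The noise measure becomes $\theta e^{-\varepsilon}/(2-\theta e^{-\varepsilon})+O(\varepsilon^2)$, which is below $f_s$ for small $\varepsilon$.

On the other hand, $\gamma=1$ in Eq. (4) gives

$$f_*\ge\frac{3\theta}{8-\theta-4\theta^2}\ge\frac23f_s. \tag{17}$$

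The last step is equivalent to $8\theta^2-7\theta+2\ge0$, which always holds. For large $\delta$, the choice $\gamma=2/\sqrt\theta$ gives $R_\gamma=(4/\theta)[1+O(\sqrt\theta)]$, so that $f_\gamma/f_s\to1$. This proves (iii).

These results can be applied to the system of Ref. 1 without its layer structure (Table 1). With the hole-to-electron ionization ratio $k\approx0.006$ quoted there, a rough local estimate is $p\approx k\ln M\approx0.014$. The following statements need only $p\le0.2$. At $M=10.8$, no structure with $\delta\le\delta_0$ can have $F$ below 1.259. A value $F\le1.1$ requires $\delta>1.35$, as follows from $\gamma=3$. Likewise, $F\le1.2$ at $M=10$, typical of the HgCdTe devices,[3] requires $\delta>0.7$. If a measured value lies below Eq. (5) for an independently known $\delta$ and $p$, no choice of field profile can explain it. Either the measurement or the assumptions of the model must then be revised.

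The limit also applies to the complete receiver. For a Poisson signal with a mean of $n$ photoelectrons and an independent readout noise $\sigma$, the output variance is $nM^2F+\sigma^2$. The total excess noise factor is then $F+\sigma^2/(nM^2)$. At $\sigma=7$ and $M=10.8$, it is at least $1+0.907\min(f_0,f_h)+0.42/n$.

Some questions remain open. For $\delta>\delta_0$, we have bracketed $f_*$ but have not found its exact value. For $\delta\le\delta_0$, the coefficient in Eq. (5) cannot be raised when $p=0$, but equality at each finite gain is not claimed. The model omits space charge and random energy sharing among the products of an ionization. The improved junctions are specified by their ionization coefficients, and their realization in a particular material is not addressed.

In conclusion, McIntyre's limit $2-1/M$ is the memoryless case of a limit that covers every multiplication structure in the history-dependent model. Up to the depth $2\ln(4/3)$, no field grading, heterojunction, or initial energy can give a noise measure below the high-gain value of a uniform junction of the same depth, provided that holes ionize weakly. Beyond that depth, both the uniform junction and the staircase can be improved on. One measurement of gain and excess noise then gives a rigorous lower bound on the memory depth of such an APD.

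**References**

1. M. Akiba, M. Fujiwara, and M. Sasaki, Opt. Lett. **30**, 123 (2005); arXiv:quant-ph/0503048.
2. R. J. McIntyre, IEEE Trans. Electron Devices **13**, 164 (1966).
3. J. Le Graët et al., arXiv:2609.17371 (2026).
4. B. E. A. Saleh, M. M. Hayat, and M. C. Teich, IEEE Trans. Electron Devices **37**, 1976 (1990).
5. M. M. Hayat, B. E. A. Saleh, and M. C. Teich, IEEE Trans. Electron Devices **39**, 546 (1992).
6. R. J. McIntyre, IEEE Trans. Electron Devices **46**, 1623 (1999).
7. O.-H. Kwon et al., IEEE J. Quantum Electron. **39**, 1287 (2003).
8. W. Legler, Z. Naturforsch. **16a**, 253 (1961).
9. G. D. Alkhazov, Nucl. Instrum. Methods **89**, 155 (1970).
10. F. Capasso, W.-T. Tsang, and G. F. Williams, IEEE Trans. Electron Devices **30**, 381 (1983).
11. J. S. Marsland, arXiv:1102.0132 (2011).
12. S. Shahnewaz, H. Karimi, J. C. Campbell, and A. W. Ghosh, arXiv:2610.06915 (2026).
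13. H. A. Haus and R. B. Adler, *Circuit Theory of Linear Noisy Networks* (Wiley, New York, 1959).
14. T. E. Harris, *The Theory of Branching Processes* (Springer, Berlin, 1963), Chap. VI.

Table 1. Rounded values of Eqs. (3)–(5). The optimum $f_*$ lies between the second and third columns. The lower limits for $\delta=1$, 2, and 3 use $\gamma=2$, 5, and 8. The listed limit on $F$ holds for all hole ionization probabilities up to the value in the last column.

| $\delta$ | Lower limit on $f_*$ | $\min(f_u,f_s)$ | Lower limit on $F$ at $M=10.8$ | Allowed $p$ |
|---|---|---|---|---|
| 0 | 1 | 1 | 1.907 | 0 |
| 0.1 | 0.713 | 0.713 | 1.647 | 0.10 |
| 0.3 | 0.447 | 0.447 | 1.405 | 0.19 |
| $2\ln(4/3)$ | 2/7 | 2/7 | 1.259 | 0.23 |
| 1 | 0.160 | 0.175 | 1.145 | 0.26 |
| 2 | 0.0597 | 0.0726 | 1.054 | 0.17 |
| 3 | 0.0228 | 0.0255 | 1.021 | 0.10 |
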